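# Determinacy of Homomorphism Counts and of Conjunctive Queries Under Bag Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rooted homomorphism count query returns, for each tuple of the input structure, the number of homomorphisms from a fixed pattern that send the roots of the pattern to that tuple. These are the conjunctive queries under bag semantics. A finite set of such queries, called views, determines a further query if its answer is a function of theirs. We prove that determinacy is undecidable, which settles a problem of Kwiecień, Marcinkowski, and Ostropolski-Nalewaja. This holds already for connected simple graphs, views with at most two roots, and a query without roots. We also show that two roots is the exact threshold: for views with at most one root, determinacy is decidable over every signature.

## 1 Introduction

In 1967, Lovász [12] proved that the numbers $\hom(F,A)$, taken over all finite structures $F$, fix the isomorphism type of $A$. Much later work asks what a part of this list reveals. Dvořák [6] identified the counts from graphs of bounded treewidth with the Weisfeiler–Leman algorithm. Mančinska and Roberson [13] identified the counts from planar graphs with quantum isomorphism. To compare such results, Roberson [15] introduced the *homomorphism distinguishing closure* of a class of graphs, which consists of the graphs whose counts are determined by the counts from the class.

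In 2022, Chen et al. [5] began the study of *query algorithms*, which see only finitely many homomorphism counts of their input. Ten Cate, Dalmau, Kolaitis, and Wu [17] extended this study to relational structures. In 2025, ten Cate, Kolaitis, and Kristjánsson [18] compared the non-adaptive, adaptive, and unbounded versions of these algorithms. A common question underlies all of this work: *when do given homomorphism counts determine another one?* In other words, when does an additional query give an algorithm nothing new?

Database theory knows this question as the *determinacy problem*. There, a pattern may have distinguished elements, its *roots*, and one count is returned for every placement of the roots. This is the bag semantics of conjunctive queries, studied by Chaudhuri and Vardi [4]. Counts with one root also serve as vertex features in graph learning [1].

Under set semantics, which records only whether each count is positive, the problem is well understood. Nash, Segoufin, and Vianu [14] showed that it is decidable for views with one root, and Gogacz and Marcinkowski [9, 10] showed that it is undecidable in general. For the counts themselves, Kwiecień, Marcinkowski, and Ostropolski-Nalewaja [11] proved decidability for queries without roots and for path queries, and undecidability for *unions* of conjunctive queries. They left the case of conjunctive queries open, noting that their methods do not appear to reach it. To our knowledge, these have remained the best results; see the recent survey [2].

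| Roots per view | Determinacy is | Determinacy implies set determinacy |
|---|---|---|
| $0$ (query without roots) | decidable [11] | yes [11] |
| at most $1$ (any query) | **decidable** (Theorem 5.1) | **yes** (Corollary 5.2) |
| at most $r$, for $r\ge2$ | **$\Pi^0_1$-complete** (Theorem 4.1) | **no** (Example 3.3) |

*Figure 1. The determinacy problem for homomorphism counts. New results are in bold.*

**Our contributions.** We classify the determinacy problem by the number of roots of the views, as summarized in Figure 1. There are two main results.

1. Determinacy is undecidable, even for connected simple graphs and views with at most two roots (Theorem 4.1). Views can only assert equalities between two structures. We show that a maximum principle turns these equalities into linear *inequalities* between the logarithms of ratios of counts. As a consequence, membership in the homomorphism distinguishing closure is undecidable for graph classes generated by finitely many gadgets (Corollary 4.4).

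2. If every view has at most one root, then determinacy is decidable by an explicit system of linear equations (Theorem 5.1). This contains the main theorem of [11] as a special case. The difficulty is to build finite counterexamples in which the counts agree exactly at every element. For this we show that all rational points of an open set of local counts are realized, up to scaling, by finite structures (Lemma 5.3).

Kwiecień et al. also conjectured that, for conjunctive queries, determinacy under bag semantics implies determinacy under set semantics. We show that this holds for views with one root and fails for views with two.

**Outline.** Section 2 fixes notation, and Section 3 defines determinacy and gives examples. Section 4 treats views with two roots, and Section 5 treats views with one root. Section 6 lists open problems. The proofs of the more technical statements are given in the appendices.

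## 2 Preliminaries

**Structures and patterns.** Structures are finite and non-empty, over a finite signature $\tau$ of symbols of positive arity. A simple graph is a structure with one symmetric, irreflexive binary relation. We write $|A|$ for the number of elements of $A$, and $A\to B$ if $\hom(A,B)>0$. We write $\|\cdot\|$ for the maximum norm, and $[\psi]\in\{0,1\}$ for the truth value of a statement $\psi$.

A *pattern* $F$ is a structure with a tuple of distinct elements, its *roots*. For a structure $D$, we let $F^D(\bar d)$ be the number of homomorphisms $F\to D$ that send the roots to $\bar d$. Homomorphisms between patterns preserve the roots. We write patterns as sums of products of atoms, with the roots as free variables. For instance, $\sum_yE(x,y)$ is the out-degree of $x$.

**Weighted structures.** In a *weighted structure*, each relation is a function from tuples to non-negative rationals. Sums of products of atoms are evaluated in the obvious way, and atoms may now be repeated.

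**Loops, blocks, and branches.** A *loop* is a fact $R(a,\dots,a)$. We let $\lambda(A,a)\subseteq\tau$ be the set of symbols that have a loop at $a$. Connectivity, distance, and cut vertices refer to the Gaifman graph. A *block* is a connected structure with at least two elements, no loops, and no cut vertex. The blocks of a structure are the maximal blocks it contains, and every fact other than a loop lies in exactly one of them.

A *rooted structure* $g$ is a connected pattern with one root, and $\lambda(g)$ is the set of loops at its root. It is a *branch* if $|g|\ge2$, $\lambda(g)=\varnothing$, and the root is not a cut vertex. Every rooted structure is obtained in a unique way by gluing branches at the root and adding loops there. A branch consists of the block containing the root, with a rooted structure attached at each other element of that block.

## 3 Definition of Determinacy

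**Definition 3.1.** A finite set $\mathcal V$ of patterns, the *views*, *determines* a pattern $Q$ if all structures $D,D'$ with the same domain satisfy
$$\big(V^D=V^{D'}\text{ for all }V\in\mathcal V\big)\ \Longrightarrow\ Q^D=Q^{D'}.$$
It *set-determines* $Q$ if the same holds after each function is replaced by its support.

In a conjunctive query every variable occurs in an atom. For such patterns the common domain is no restriction, since isolated elements can be added, and Definition 3.1 agrees with the definition in [11]. Counterexamples can be enumerated, so determinacy is in $\Pi^0_1$.

**Example 3.2.** The view $V(x)=\sum_{y,u,w}E(x,y)E(u,w)$ determines the number of edges, which is the square root of $\sum_xV(x)$.

**Example 3.3.** Consider the views $A(x,z)$ and $V(x)=\sum_{y,z}A(x,z)A(y,z)P(y)$, and the query $Q(z)=\sum_yA(y,z)P(y)$. In matrix notation, $V=AA^{\top}P$ and $Q=A^{\top}P$. Since $AA^\top$ and $A^\top$ have the same kernel, the views determine $Q$.

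They do not set-determine $Q$. Let $A$ be the inequality relation on $\{1,2,3\}$, and let $P$ be $\{1\}$ in one structure and $\{2\}$ in the other. Then $V$ is positive everywhere in both, while the supports of $Q$ differ. This refutes the conjecture in [11, Section 1.2].

## 4 Views with Two Roots

An instance of the *infinite Post correspondence problem* ($\omega$-PCP) is a list of pairs $(u_j,w_j)$, $1\le j\le k$, of non-empty words over $\{0,1\}$. It is *solvable* if $u_{j_1}u_{j_2}\cdots=w_{j_1}w_{j_2}\cdots$ for some infinite sequence of indices. Ruohonen [16] proved that solvability is undecidable, and Finkel [8] proved that it is $\Pi^0_1$-complete.

**Theorem 4.1.** *From an instance of $\omega$-PCP one can compute a finite set $\mathcal V$ of connected simple graphs with at most two roots each, and a connected simple graph $Q$ without roots, with the following properties.*

1. *If the instance is solvable, then $\mathcal V$ determines $Q$.*
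2. *Otherwise, two simple graphs witness that $\mathcal V$ does not determine $Q$.*

*Hence determinacy is $\Pi^0_1$-complete, both over digraphs and over simple graphs.*

### 4.1 A problem about linear inequalities

Let $\varphi_0,\dots,\varphi_{k+1}$ be functions of $(\varepsilon,v,v')\in\mathbb R\times\mathbb R^6\times\mathbb R^6$. A *certificate* is a number $\varepsilon>0$ together with a finite non-empty set $\Sigma\subseteq\mathbb R^6$ such that
$$\text{for all }v\in\Sigma\text{ and all }j\text{ there is }v'\in\Sigma\text{ with }\varphi_j(\varepsilon,v,v')\le0 .$$
The certificate is *strict* if $v'$ can always be chosen so that $v'=v$ or the inequality is strict.

**Lemma 4.2.** *From an instance of $\omega$-PCP one can compute finite non-empty sets $\Lambda_0,\dots,\Lambda_{k+1}$ of integer linear forms in $(\varepsilon,v,v')$, each form having a non-negative coefficient of $\varepsilon$, such that the following holds for $\varphi_j=\max_{\ell\in\Lambda_j}\ell$. If the instance is solvable, there is no certificate. Otherwise, there is a strict certificate consisting of integers.*

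The proof is in Appendix A. Intuitively, a certificate shows that every sequence of indices misses being a solution by a fixed margin.

### 4.2 Views can enforce inequalities

We first work with weighted structures. The signature has

- unary symbols $U_i^+,U_i^-$ for $i\in\{1,\dots,6,\mathsf e,\mathsf h\}$,
- binary symbols $L$ and $E_j,S_j^+,S_j^-$ for each $j$, and
- ternary symbols $W_{j,\ell}$ for each $j$ and $\ell\in\Lambda_j$.

Let $m$ be an integer linear combination of formal symbols $\rho_i(x)$ and $\sigma_j(x,y)$, where $x,y$ are any variables. We define a product of atoms $\operatorname{mon}(m)$. A term $c\,\rho_i(x)$ contributes $|c|$ copies of $U_i^+(x)$ if $c>0$, and $|c|$ copies of $U_i^-(x)$ if $c<0$. A term $c\,\sigma_j(x,y)$ contributes copies of $S_j^\pm(x,y)$ in the same way. We write $\rho=(\rho_1,\dots,\rho_6)$ and put
$$H(x,y)=L(x,y)\prod_jS_j^+(x,y)S_j^-(x,y)\prod_{j,\ell}W_{j,\ell}(x,y,x),$$
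$$G(x)=H(x,x)\prod_iU_i^+(x)U_i^-(x)\prod_jE_j(x,x).$$
The query is $Q=\sum_xG(x)U_{\mathsf e}^+(x)$. The views are the following, for all $i$, $j$, and $\ell\in\Lambda_j$.

- **(V1)** $U_i^+(x)U_i^-(x)$, $\ S_j^+(x,y)S_j^-(x,y)$, $\ L(x,y)$, $\ E_j(x,y)$, and $W_{j,\ell}(x,y,z)$.
- **(V2)** $L(x,y)U_{\mathsf e}^+(x)U_{\mathsf e}^-(y)$ and $H(x,y)U_{\mathsf h}^+(x)U_{\mathsf h}^-(y)$.
- **(V3)** $\sum_yE_j(x,y)H(x,y)G(y)S_j^+(x,y)$.
- **(V4)** $\sum_zW_{j,\ell}(x,y,z)L(x,z)G(z)\operatorname{mon}\big(\ell(\rho_{\mathsf e}(x),\rho(x),\rho(y))-\sigma_j(x,y)+\rho_{\mathsf h}(x)-\rho_{\mathsf h}(z)\big)$.

**Proposition 4.3.** *If two weighted structures agree on (V1)–(V4) but not on $Q$, then there is a certificate. If there is a strict integer certificate, then there are two such structures with integer weights.*

*Proof.* Let $D,D'$ agree on the views but not on $Q$. By (V1), they agree on $G$ and $H$. Call $x$ *good* if $G(x)>0$. For good $x$, and for pairs with $H(x,y)>0$, respectively, define
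$$\rho_i(x)=\log_2\frac{(U_i^+)^{D'}(x)}{(U_i^+)^{D}(x)},\qquad \sigma_j(x,y)=\log_2\frac{(S_j^+)^{D'}(x,y)}{(S_j^+)^{D}(x,y)}.$$
By (V1), the symbols $U_i^-$ and $S_j^-$ have the reciprocal ratios. On such arguments, $\operatorname{mon}(m)$ is therefore positive, and it is multiplied by $2^m$ when we pass from $D$ to $D'$.

Since the values of $Q$ differ, $\rho_{\mathsf e}$ takes a non-zero value $\varepsilon$ on some good element. Exchanging $D$ and $D'$ if necessary, we assume $\varepsilon>0$. Let $Y$ be the set of good elements with $\rho_{\mathsf e}=\varepsilon$. Let $X\subseteq Y$ be the set on which $\rho_{\mathsf h}$ attains its maximum over $Y$. We show that $\varepsilon$ and $\Sigma=\{\rho(x):x\in X\}$ form a certificate.

Fix $x\in X$ and $j$. In (V3), the same terms are positive in $D$ and in $D'$, and the term $y=x$ is among them. The two sums are equal, so some positive term does not increase. This gives a good $y$ with $H(x,y)>0$ and $\sigma_j(x,y)\le0$. By (V2), we have $y\in X$.

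Now let $\ell\in\Lambda_j$, and consider (V4) at $(x,y)$. Again the same terms are positive in both structures. The term $z=x$ is among them, because $H(x,y)G(x)>0$. So some positive term does not increase, and its element $z$ lies in $Y$ by (V2). Hence
$$\ell(\varepsilon,\rho(x),\rho(y))\le\sigma_j(x,y)+\rho_{\mathsf h}(z)-\rho_{\mathsf h}(x)\le0 .$$
Since $y$ does not depend on $\ell$, we obtain $\varphi_j(\varepsilon,\rho(x),\rho(y))\le0$.

For the second claim, let $(\varepsilon,\Sigma)$ be a strict integer certificate, and let $K$ be a large integer. Put $d_j(v,v')=\varphi_j(\varepsilon,v,v')$ for $v\neq v'$, and $d_j(v,v)=\max(0,\varphi_j(\varepsilon,v,v))$. The domain is $\Sigma\times\{+1,-1\}$. For $x=(v,s)$ and $y=(v',s)$ of the same sign, put
$$\rho_{\mathsf e}(x)=\varepsilon,\qquad\rho_{\mathsf h}(x)=sK,\qquad\rho(x)=sv,\qquad\sigma_j(x,y)=s\,d_j(v,v').$$
The weights $U_i^\pm(x)$ and $S_j^\pm(x,y)$ are $1$ in $D$, and they are $2^{\pm\rho_i(x)}$ and $2^{\pm\sigma_j(x,y)}$ in $D'$. In both structures, $L$ is identically $1$, $E_j(x,x)=1$, and $W_{j,\ell}(x,y,x)=1$ for $x,y$ of the same sign. All other weights are zero, except for those chosen below, which are equal in $D$ and $D'$.

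Then $G$ is identically $1$, and $H$ is the indicator of having the same sign. The structures agree on (V1) and (V2), and $Q^{D'}=2^\varepsilon Q^D\neq Q^D$.

It remains to balance (V3) and (V4). For integers $a,b$ with $ab<0$, let $w(a,b)$ be the positive rational with $(2^a-1)+w(a,b)(2^b-1)=0$.

- Consider (V3) at $x=(v,s)$. If $d_j(v,v)=0$, the values already agree. Otherwise, strictness gives $y=(v',s)$ with $d_j(v,v')<0$. We set $E_j(x,y)=w(\sigma_j(x,x),\sigma_j(x,y))$.
- Consider (V4). It vanishes on pairs of opposite signs. For $x=(v,s)$ and $y=(v',s)$, the term $z=x$ has exponent $a=\ell(\varepsilon,sv,sv')-s\,d_j(v,v')$. The coefficient of $\varepsilon$ in $\ell$ is non-negative, so $sa=\ell(s\varepsilon,v,v')-d_j(v,v')\le0$. If $a=0$, the values agree. Otherwise, take any $z$ of sign $-s$. Its exponent $a+2sK$ has sign $s$, since $K$ is large. We set $W_{j,\ell}(x,y,z)=w(a,a+2sK)$.

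These choices do not affect $G$ or $H$. Finally, we multiply all weights by a common denominator. This multiplies each view, and $Q$, by the same positive constant in both structures. ∎

### 4.3 Simple graphs and homomorphism indistinguishability

Theorem 4.1 follows by replacing each atom with a graph gadget. The gadget for $W_{j,\ell}$ consists of three legs with two roots each, and these legs replace the ternary view. The details are in Appendix A, where we also derive the following consequence.

Let $\mathcal V$ be a finite set of simple graphs, each with one root or two non-adjacent roots. Let $\langle\mathcal V\rangle$ be the class of simple graphs obtained from a non-empty set of vertices by attaching copies of members of $\mathcal V$ to it by their roots. Two roots may be attached to the same vertex, and parallel edges are merged.

**Corollary 4.4.** *It is undecidable, given $\mathcal V$ and a simple graph $Q$, whether homomorphism counts from $\langle\mathcal V\rangle$ and from $\langle\mathcal V\rangle\cup\{Q\}$ distinguish the same pairs of simple graphs.*

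## 5 Views with One Root

In this section every view has at most one root. By adding isolated roots, we assume that every view has exactly one.

We may also assume that $Q$ has no roots. If its roots are $a_1,\dots,a_r$, add facts $P_i(a_i)$ with new unary symbols, forget the roots, and add the views $P_i(x)$. The new query sums $Q$ over $P_1\times\dots\times P_r$, and this set may be any single tuple. Hence neither determinacy nor set determinacy changes.

### 5.1 Characterization of determinacy

Fix $N\ge2$ bounding the sizes of $Q$ and of the views. Let $\mathcal B$ be the set of branches with at most $N$ elements. Let $\mathcal G$ be the set of rooted structures with at most $2N$ elements all of whose branches lie in $\mathcal B$. Both sets are taken up to isomorphism. For $g\in\mathcal G$, let $b(g)\in\mathbb N^{\mathcal B}$ list the multiplicities of its branches, so that
$$g^D(x)=[\lambda(g)\subseteq\lambda(D,x)]\prod_{B\in\mathcal B}B^D(x)^{b(g)_B}.\tag{1}$$
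The *type* of $a\in A$ is $\operatorname{tp}(A,a)=\{g\in\mathcal G:g\to(A,a)\}$. It is fixed by the loops at $a$ and the branches it contains. We write $\operatorname{tp}(g)$ for the type of the root of $g$. Let $\mathcal G_Q$ be the set of $(C,c)\in\mathcal G$ with $C\to Q$.

For a view $V$, let $V_1$ be the component of the root, and let $V_0$ be the possibly empty union of the other components. Call $V$ *relevant* if its underlying structure maps to $Q$. Call it *active* for a type $\theta$ if it is relevant and $V_1\in\theta$. We say that $g\in\mathcal G_Q$ is *covered*, with rational coefficients $a_V$, if
$$b(g)=\sum_Va_V\,b(V_1)\quad\text{and}\quad\lambda(g)\subseteq\bigcup_V\lambda(V_1),$$
where $V$ ranges over the views active for $\operatorname{tp}(g)$.

Introduce an unknown $\beta_C$ for each structure $C$ underlying a member of $\mathcal G_Q$. Let $\beta(A)$ be the sum of the $\beta_C$ over the components $C$ of $A$, with multiplicity. For each $g=(C,c)\in\mathcal G_Q$, with $V$ ranging as above, we impose the equations

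- **(L1)** $\sum_Va_V\,\beta(V_0)=0$ whenever $\sum_Va_V\,b(V_1)=0$;
- **(L2)** $\beta_C+\sum_Va_V\,\beta(V_0)=0$ whenever $g$ is covered with coefficients $a_V$.

For each $g$, a basis of the dependencies in (L1) and one choice of coefficients in (L2) suffice. So the system is equivalent to a finite, computable one.

**Theorem 5.1.** *$\mathcal V$ determines $Q$ if and only if (L1) and (L2) imply $\beta(Q)=0$. Hence determinacy is decidable for views with at most one root and arbitrary queries.*

*Proof of the "if" direction.* Let $D,D'$ agree on the views. If $Q$ maps to neither, we are done, so assume $Q\to D$. Put $\beta_C=\ln(\hom(C,D')/\hom(C,D))$ if $C\to D'$, and $\beta_C=0$ otherwise.

A relevant view is positive somewhere in $D$, and hence in $D'$. So $V_0$ maps to both structures, and
$$V_1^{D'}(x)=e^{-\beta(V_0)}V_1^D(x)\quad\text{for all }x.\tag{2}$$
Let $g=(C,c)\in\mathcal G_Q$, and let $x$ be an element at which $g$ is positive in one of the structures. Such an $x$ exists, since $C\to D$. The views active for $\operatorname{tp}(g)$ are then positive at $x$ in both structures, and so are their loops and branches. Taking logarithms in (1) and (2) gives (L1).

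If $g$ is covered, each of its loops and branches occurs in an active view. So (1) and (2) give $g^{D'}(x)=e^{-\sum_V a_V\beta(V_0)}g^D(x)$. At all other elements both sides are zero. Summing over all elements shows that $C\to D'$ and gives (L2).

Thus $\beta(Q)=0$. Every component of $Q$ occurs in some equation, since otherwise the system could not imply $\beta(Q)=0$. We have seen that all structures occurring in equations map to $D'$. Therefore $\hom(Q,D')=e^{\beta(Q)}\hom(Q,D)=\hom(Q,D)$. ∎

The argument that $Q\to D'$ used only the supports of the views. Theorem 5.1 therefore has the following consequence.

**Corollary 5.2.** *If views with at most one root determine a query, then they set-determine it.*

### 5.2 Models

For the other direction, we describe structures by finitely many rational parameters. Let $\mathcal K$ be the class of structures in which the type of each element is contained in the type of some element of $Q$. It contains $Q$, and it contains every structure that maps to one of its members. Let $\Theta$ be the set of types occurring in $\mathcal K$. Each $\theta\in\Theta$ is a subset of $\mathcal G_Q$, and we write $\lambda(\theta)$ for its set of loops.

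A *color* is a tuple $t=(\theta,i,\lambda,s)$ with
$$\theta\in\Theta,\qquad1\le i\le2N|\mathcal G|,\qquad\lambda\subseteq\lambda(\theta),\qquad s\in\{0,+1,-1\}.$$
We write $\theta_t$ and $\lambda_t$ for its first and third entries. It is a *main color* if $s=0$, and a *probe* otherwise. Let $T$ be the set of colors, and let $T_\theta$ be the set of colors of type $\theta$.

A colored structure is *admissible* if it has a homomorphism to a member of $\mathcal K$ that sends each element of color $t$ to an element of type $\theta_t$. Let $\mathcal F$ be the set of admissible colored blocks with at most $N$ elements, up to color-preserving isomorphism.

A *model* is a pair $(\alpha,h)\in\mathbb Q_{\ge0}^T\times\mathbb Q^{\mathcal F}$. We extend $h$ by zero to inadmissible blocks. Informally, $\alpha$ gives the sizes of the color classes and $h$ gives the densities of the blocks. For $g\in\mathcal G$, put
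$$g^{\alpha,h}(t)=\sum_\chi\ \prod_{w\neq\text{root}}\alpha_{\chi(w)}\prod_{F\text{ block of }g}h(F,\chi).$$
Here $\chi$ ranges over the colorings of $g$ that give the root the color $t$ and satisfy $\lambda(g,w)\subseteq\lambda_{\chi(w)}$ for all $w$.

**Lemma 5.3.** *There is a vector $h^*\in[1,\infty)^{\mathcal F}$, invariant under type-preserving permutations of $T$, with the following property. Let $(\alpha,h)$ be a model with all $\alpha_t>0$ and $\|h-h^*\|<1$. Then, for every positive multiple $K$ of some integer $K_0\ge1$, there is a colored structure $D$ whose color classes have sizes proportional to $\alpha$ and in which*
$$g^D(x)=K^{|g|-1}g^{\alpha,h}(t)\quad\text{for all }g\in\mathcal G\text{ and all }x\text{ of color }t.$$

This can be seen as an exact, element-by-element analogue of a theorem of Erdős, Lovász, and Spencer [7], by which the density vectors of connected graphs are dense in some ball.

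A *table* is a vector $v\in\mathbb Q^{T\times\mathcal B}$ with $v_{t,B}=0$ whenever $B\notin\theta_t$. Following (1), we put
$$g^v(t)=[\lambda(g)\subseteq\lambda_t]\prod_Bv_{t,B}^{\,b(g)_B},\qquad M_{\alpha,v}(g)=\sum_t\alpha_t\,g^v(t).$$
Note that $g^v(t)=0$ if $g\notin\theta_t$. The pair $(\alpha,v)$ is *balanced* if $M_{\alpha,v}(C,c)=M_{\alpha,v}(C,c')$ whenever both rooted structures lie in $\mathcal G$.

The *table of a model* is given by $v_{t,B}=B^{\alpha,h}(t)$; it is a table by Lemma B.1. It satisfies $g^v=g^{\alpha,h}$. It is balanced with $\alpha$, because $M_{\alpha,v}(C,c)$ is then a sum over colorings of $C$ that does not depend on $c$.

Let $\alpha^0$ be $1$ on main colors and $0$ on probes.

**Lemma 5.4.** *There is a model $(\alpha^0,h^0)$ with $\|h^0-h^*\|<1$ whose table $v$ has the following properties.*

1. *For fixed $\theta,\lambda,s$, the functions $i\mapsto g^v(\theta,i,\lambda,s)$, where $g\in\theta$ and $\lambda(g)=\varnothing$, are linearly independent.*
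2. *For a probe $t=(\theta,i,\lambda,s)$, the row $(v_{t,B})_B$ depends only on $\theta$ and $i$.*

We fix this model and its table $v$. The functions $g^v$ with $g\in\theta$ are linearly independent on the main colors of type $\theta$. Indeed, evaluating a dependency at the colors whose $\lambda$ is minimal among the sets $\lambda(g)$ occurring in it would contradict property 1. Hence, for $g\in\theta$, there is a rational function $g^*_\theta$ on $T$, supported on these colors, such that
$$\sum_tg_\theta^*(t)f^v(t)=[f=g]\quad\text{for all }f\in\mathcal G.\tag{3}$$

The next lemma says that, near this model, being balanced is the only constraint on a table.

**Lemma 5.5.** *There is an open neighborhood $O$ of $(\alpha^0,v)$ with the following property. For every balanced rational pair $(\alpha,v')\in O$ with all $\alpha_t>0$, there is a model $(\alpha,h)$ with table $v'$ and $\|h-h^*\|<1$.*

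Lemmas 5.3–5.5 are proved in Appendix B.

### 5.3 Constructing a counterexample

As in [11], we change the counts multiplicatively in directions orthogonal to the views. Here the direction depends on the color, and we must then restore balance.

*Proof of the "only if" direction of Theorem 5.1.* Let $\beta$ be a rational solution of (L1) and (L2) with $\beta(Q)\neq0$. Each $\theta\in\Theta$ is contained in the type of a rooted component of $Q$. By (L1), there is therefore $\xi_\theta\in\mathbb Q^{\mathcal B}$ with
$$b(V_1)\cdot\xi_\theta=-\beta(V_0)\quad\text{for all }V\text{ active for }\theta.$$
After scaling, $\beta$ and all $\xi_\theta$ are integral. Choose also $\zeta_\theta\in\mathbb Z^{\mathcal B}$ that is orthogonal to these vectors $b(V_1)$, but not to any $b(g)$, $g\in\mathcal G$, outside their span.

*The first pair.* Give every probe the same small rational mass $\mu>0$. Using (3), change the masses of the main colors by $O(\mu)$ so that the resulting vector $\alpha$ satisfies $M_{\alpha,v}=M_{\alpha^0,v}=:M$. Fix $\mu$ so small that $\alpha$ is positive and $(\alpha,v)\in O$. This pair is balanced. Moreover, $M(g)>0$ for $g\in\mathcal G_Q$, because $h^0$ is positive and a homomorphism to $Q$ gives an admissible coloring by main colors. For all other $g$, we have $M(g)=0$.

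*The second table.* For a small rational $\eta>0$, put $p=1+\eta$ and $q=1+\eta^2$. For $t=(\theta,i,\lambda,s)$, define
$$v'_{t,B}=q^{\xi_\theta(B)}\,p^{s\,\zeta_\theta(B)}\,v_{t,B}.$$
For every relevant view $V$ and every covered $g=(C,c)$, we have
$$V_1^{v'}=q^{-\beta(V_0)}V_1^v,\qquad g^{v'}=q^{\beta_C}g^v.\tag{4}$$
The second identity follows from (L2), since $g\in\theta$ implies $\operatorname{tp}(g)\subseteq\theta$. Probes that differ only in $s$ have equal masses and equal rows in $v$, and $p^z+p^{-z}=2+O(\eta^2)$ for fixed $z$. Hence
$$M_{\alpha,v'}(g)=M(g)+O(\eta^2)\quad\text{for all }g\in\mathcal G.\tag{5}$$

*Restoring balance.* Call two colors *equivalent* if $V_1^v$ takes the same value on them for each relevant $V$. Call $\delta:T\to\mathbb Q$ *invisible* if it sums to zero on each equivalence class.

Let $g\in\mathcal G_Q$ be uncovered, and put $\theta=\operatorname{tp}(g)$, so that $\lambda(\theta)=\lambda(g)$. By Lemma 5.4, there are rationals $c_i$ with $\sum_ic_if^v(\theta,i,\varnothing,+1)=[b(f)=b(g)]$ for all $f\in\mathcal G$ with $\lambda(f)=\varnothing$. Put $d(i,\lambda)=(-1)^{|\lambda(g)\setminus\lambda|}c_i$. For $s=\pm1$ and all $f\in\mathcal G$, property 2 and inclusion–exclusion give
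$$\sum_{i,\lambda}d(i,\lambda)\,f^{v'}(\theta,i,\lambda,s)=[f=g]\;q^{b(g)\cdot\xi_\theta}\,p^{s\,b(g)\cdot\zeta_\theta}.$$
We define an invisible function $\delta_g$, supported on $T_\theta$, by two cases.

- Suppose $b(g)$ lies outside the span of the active $b(V_1)$, so that $b(g)\cdot\zeta_\theta\ne0$. Put $\delta_g(\theta,i,\lambda,s)=s\,d(i,\lambda)$. This is invisible, because probes that differ only in $s$ are equivalent.
- Otherwise, some $R\in\lambda(g)$ belongs to no $\lambda(V_1)$ with $V$ active. Put $\delta_g(\theta,i,\lambda,s)=[s=1]\,d(i,\lambda)$. This is invisible, because probes of type $\theta$ that differ only in whether $R\in\lambda$ are equivalent.

In both cases $\delta_g$ does not depend on $\eta$, and $\sum_t\delta_g(t)f^{v'}(t)=[f=g]\,\gamma_g$ with $|\gamma_g|=\Omega(\eta)$. Define
$$\alpha'=\alpha+\sum_{g=(C,c)\in\mathcal G_Q\text{ uncovered}}\frac{q^{\beta_C}M(g)-M_{\alpha,v'}(g)}{\gamma_g}\,\delta_g .$$
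Together with (4), this gives $M_{\alpha',v'}(g)=q^{\beta_C}M(g)$ for all $g=(C,c)\in\mathcal G_Q$. So $(\alpha',v')$ is balanced. By (5), we have $\alpha'=\alpha+O(\eta)$. For small $\eta$, the vector $\alpha'$ is therefore positive and $(\alpha',v')\in O$.

*The structures.* Apply Lemma 5.5 and then Lemma 5.3 to both pairs, with the same $K$. Taking disjoint copies, we obtain $D$ and $D'$ with color classes of sizes $m\alpha_t$ and $m\alpha'_t$, for a common $m$.

For a connected $C$ with $|C|\le N$, we have $\hom(C,D)=mK^{|C|-1}M(C,c)$, and similarly for $D'$. If $C\not\to Q$, both counts vanish, so irrelevant views vanish on both structures. If $C\to Q$, then $\hom(C,D')=q^{\beta_C}\hom(C,D)>0$. By (4), the value of a relevant view $V$ at an element of color $t$ is
$$K^{|V_1|-1}\,V_1^v(t)\,\hom(V_0,D)$$
in both structures.

Since $\alpha'-\alpha$ is invisible, there is a bijection from $D$ to $D'$ that matches elements of equivalent colors. Identify the domains along it. Then all views agree, whereas $\hom(Q,D')=q^{\beta(Q)}\hom(Q,D)\neq\hom(Q,D)$. ∎

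**Remark 5.6.** Both theorems remain true for conjunctive queries over databases whose facts have multiplicities. The proof of Theorem 4.1 applies unchanged. For decidability, replace each atom $R(x_1,\dots,x_r)$ by $\sum_w\prod_lR_l(w,x_l)$, with new binary symbols $R_l$. This reduces the problem to ordinary structures and adds no roots.

## 6 Open Problems

**A fixed set of views.** The views in Theorem 4.1 depend on the instance. Is there a single finite set of views for which the set of determined queries is undecidable?

**The complexity of determinacy with one root.** The system in Theorem 5.1 is indexed by rooted structures with up to $2N$ elements, so it can be exponentially large. We do not know the exact complexity of the problem.

**Right queries.** The algorithms of [5, 17, 18] may also count homomorphisms *from* the input. Is it decidable whether $\hom(\cdot,F_1),\dots,\hom(\cdot,F_k)$ determine $\hom(\cdot,F)$?

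## References

1. P. Barceló, F. Geerts, J. Reutter, M. Ryschkov. Graph neural networks with local graph parameters. NeurIPS 2021.
2. M. Benedikt. Interpolation and query rewriting. arXiv:2606.15737, 2026.
3. V. D. Blondel, V. Canterini. Undecidable problems for probabilistic automata of fixed dimension. *Theory Comput. Syst.* 36, 2003.
4. S. Chaudhuri, M. Y. Vardi. Optimization of real conjunctive queries. PODS 1993.
5. Y. Chen, J. Flum, M. Liu, Z. Xun. On algorithms based on finitely many homomorphism counts. MFCS 2022.
6. Z. Dvořák. On recognizing graphs by numbers of homomorphisms. *J. Graph Theory* 64, 2010.
7. P. Erdős, L. Lovász, J. Spencer. Strong independence of graphcopy functions. In *Graph Theory and Related Topics*, 1979.
8. O. Finkel. The exact complexity of the infinite Post correspondence problem. *Inf. Process. Lett.* 115, 2015.
9. T. Gogacz, J. Marcinkowski. The hunt for a red spider: conjunctive query determinacy is undecidable. LICS 2015.
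10. T. Gogacz, J. Marcinkowski. Red spider meets a rainworm: conjunctive query finite determinacy is undecidable. PODS 2016.
11. J. Kwiecień, J. Marcinkowski, P. Ostropolski-Nalewaja. Determinacy of real conjunctive queries. The Boolean case. PODS 2022; arXiv:2112.12742.
12. L. Lovász. Operations with structures. *Acta Math. Acad. Sci. Hungar.* 18, 1967.
13. L. Mančinska, D. E. Roberson. Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs. FOCS 2020.
14. A. Nash, L. Segoufin, V. Vianu. Views and queries: determinacy and rewriting. *ACM Trans. Database Syst.* 35, 2010.
15. D. E. Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321, 2022.
16. K. Ruohonen. Reversible machines and Post's correspondence problem for biprefix morphisms. *Elektron. Informationsverarb. Kybernet.* 21, 1985.
17. B. ten Cate, V. Dalmau, P. G. Kolaitis, W.-L. Wu. When do homomorphism counts help in query algorithms? ICDT 2024.
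18. B. ten Cate, P. G. Kolaitis, A. Á. Kristjánsson. Adaptive query algorithms for relational structures based on homomorphism counts. MFCS 2025; arXiv:2504.16567.

## A Proofs of Statements About Views with Two Roots

### Proof of Lemma 4.2

We encode the instance by matrices that track a squared difference, a device familiar from probabilistic automata; see, e.g., [3].

For a finite or infinite binary word $x$, put $\operatorname{val}(x)=\sum_{i\ge1}x_i4^{-i}\in[0,\frac13]$. For a finite sequence $J$ of indices, let $u_J,w_J$ be the two concatenations, and put
$$a=\operatorname{val}(u_J)-\operatorname{val}(w_J),\qquad s=4^{-|u_J|},\qquad t=4^{-|w_J|},$$
$$\Delta_J=a^2+s^2,\qquad z_J=(as,\,at,\,s^2,\,st,\,t^2).$$
For the empty sequence, $\Delta_\varnothing=1$ and $z_\varnothing=(0,0,1,1,1)$.

The instance is solvable if and only if $\inf_J\Delta_J=0$. Indeed, $\Delta_J$ tends to $0$ along the prefixes of a solution. Conversely, if $\Delta_{J_n}\to0$, then $|J_n|\to\infty$, and a subsequence converges to an infinite sequence of indices. This is a solution, since $\operatorname{val}$ is injective on infinite words.

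Appending $j$ to $J$ replaces $(a,s,t)$ by $(a+\operatorname{val}(u_j)s-\operatorname{val}(w_j)t,\ 4^{-|u_j|}s,\ 4^{-|w_j|}t)$. So there are computable rational matrices $A_j$ and vectors $c_j$ with
$$z_{Jj}=A_jz_J,\qquad\Delta_{Jj}=\Delta_J+c_j\cdot z_J .$$
The absolute row sums of $A_j$ are at most $\frac14\cdot\frac53<\frac12$. The absolute entries of $c_j$ sum to at most $\frac43+\frac49+1<3$. Define linear forms by $f_\varnothing=0$ and $f_{jJ}(z)=c_j\cdot z+f_J(A_jz)$. By induction, $|f_J(z)|\le6\|z\|$ and $\Delta_J=1+f_J(z_\varnothing)$.

For $v=(p,z)$ and $v'=(p',z')$ in $\mathbb R\times\mathbb R^5$, put
$$\begin{aligned}\varphi_0&=p'-z'_3+6\|z'-z'_3\,z_\varnothing\|,\\ \varphi_j&=p'-p-c_j\cdot z+6\|z'-A_jz\|\qquad(1\le j\le k),\\ \varphi_{k+1}&=\varepsilon-p,\end{aligned}$$
where $z'_3$ is the third coordinate of $z'$. Each function is a maximum of finitely many rational linear forms. Clearing denominators gives the sets $\Lambda_j$ and does not change the certificates.

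Suppose $(\varepsilon,\Sigma)$ is a certificate. We claim that $p+f_J(z)\ge\varepsilon$ for all $(p,z)\in\Sigma$ and all $J$. For empty $J$, this follows from $\varphi_{k+1}$. For $jJ$, choose $(p',z')\in\Sigma$ with $\varphi_j\le0$. By induction,
$$p+f_{jJ}(z)\ge p'+6\|z'-A_jz\|+f_J(A_jz)\ge p'+f_J(z')\ge\varepsilon .$$
Now choose $(p',z')\in\Sigma$ with $\varphi_0\le0$. Then, for all $J$,
$$\varepsilon\le p'+f_J(z')\le z'_3+z'_3f_J(z_\varnothing)=z_3'\Delta_J .$$
So $\inf_J\Delta_J>0$, and the instance is not solvable.

Suppose the instance is not solvable. Choose a rational $\varepsilon>0$ with $\Delta_J\ge3\varepsilon$ for all $J$, and choose $n$ with $6\cdot2^{-n}<\varepsilon$. Put $\eta=\varepsilon/(n+1)$. Let $\Sigma$ consist of $v_\infty=(\varepsilon,0)$ and the points
$$v_J=(\Delta_J-(|J|+1)\eta,\ z_J)\qquad(|J|\le n).$$
For every $v\in\Sigma$, we have $\varphi_{k+1}(\varepsilon,v,v)\le0$ and $\varphi_0(\varepsilon,v,v_\varnothing)=-\eta$. For $1\le j\le k$, there are three cases:

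- if $|J|<n$, then $\varphi_j(\varepsilon,v_J,v_{Jj})=-\eta$;
- if $|J|=n$, then $\varphi_j(\varepsilon,v_J,v_\infty)=2\varepsilon-\Delta_{Jj}+6\|z_{Jj}\|<0$;
- finally, $\varphi_j(\varepsilon,v_\infty,v_\infty)=0$.

This is a strict rational certificate. By homogeneity, it can be scaled to an integer one. ∎

### Proof of Theorem 4.1

We use the labels *element*, *center*, and $(R,l)$, where $R$ is a symbol of Section 4.2 and $l$ is one of its positions. Number the labels $1,\dots,n$.

Let $Z_i$ be the join of a single vertex, the *apex*, with two cycles of lengths $2i+3$ and $4n+5-2i$. (In the join, all edges between different parts are present.) The graphs $Z_i$ are pairwise non-isomorphic and have the same number of vertices. The apex is the only vertex adjacent to all others. Each $Z_i$ has chromatic number $7$, and, as it is a join of color-critical graphs, its proper subgraphs are $6$-colorable. To *give a vertex the label $i$* means to attach a new copy of $Z_i$ to it by the apex.

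The *leg* $\mathrm{Leg}_{R,l}(w,x)$ is a path on vertices $w,m,x$ with roots $w,x$, in which $w$ has the label *center*, $m$ has the label $(R,l)$, and $x$ has the label *element*. For a sum of products $V$, let $\widehat V$ be obtained by replacing each occurrence of an atom $R(x_1,\dots,x_r)$ with a new vertex $w$ and new legs $\mathrm{Leg}_{R,l}(w,x_l)$ for $1\le l\le r$.

The query is $\widehat Q$. The views are the graphs $\widehat V$ for $V$ in (V1)–(V4), except that each ternary view $W_{j,\ell}$ is replaced by its three legs. All of these are connected simple graphs with at most two roots, and no two roots are adjacent.

A digraph $A$ defines a weighted structure $A^*$ on the same domain by
$$R^{A^*}(a_1,\dots,a_r)=\sum_w\prod_l\mathrm{Leg}_{R,l}^A(w,a_l),$$
and then $\widehat V^A=V^{A^*}$. So a counterexample to determinacy gives weighted structures that agree on (V1)–(V4) but not on $Q$. By Proposition 4.3 and Lemma 4.2, the instance is then not solvable. This proves the first claim.

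If the instance is not solvable, take $D,D'$ with integer weights from Proposition 4.3. Build a simple graph $A$ from $D$ as follows. Give each element of $D$ the label *element*. For each $R$ and each tuple $\bar a$, add $R^D(\bar a)$ vertices with the label *center*. Join each of them to each $a_l$ through a new vertex with the label $(R,l)$.

Every block of $A$ is bipartite or a copy of some $Z_j$. The image of a homomorphism $Z_i\to A$ is not $6$-colorable, so it contains all vertices and edges of one such copy. Since the numbers of vertices are equal, the homomorphism is an isomorphism onto that copy. Thus $i=j$, and the apex goes to the apex.

It follows that $\mathrm{Leg}^A_{R,l}$ is a positive constant times the indicator of the intended pairs. Hence $A^*$ is $D$, with each relation multiplied by a positive constant independent of $D$, and with additional elements on which all weights vanish.

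Build $A'$ from $D'$ in the same way. Use the same centers for the relations $W_{j,\ell}$, on which $D$ and $D'$ agree, and add isolated vertices to make the domains equal. Then $A$ and $A'$ agree on all views but not on $\widehat Q$. ∎

### Proof of Corollary 4.4

The counts from $\langle\mathcal V\rangle$ to a simple graph $A$ are the sums, over all values of the variables, of products of factors $V^A(\bar x)$ with $V\in\mathcal V$. So $A$ and $A'$ have the same counts if some bijection between them preserves all views.

Conversely, suppose they have the same counts. By polynomial interpolation on the finitely many values $c$ that the views take in $A$ or $A'$, the sums also agree when the factors are indicators $[V^A(\bar x)=c]$. These sums are the homomorphism counts to the structure with relations $\{\bar a:V^A(\bar a)=c\}$. By Lovász's theorem [12], this structure is isomorphic to the corresponding one for $A'$. Hence some bijection preserves all views.

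So the two classes distinguish the same pairs if and only if $\mathcal V$ determines $Q$ over simple graphs. This is undecidable by Theorem 4.1. ∎

## B Proofs of Statements About Models

We begin with the basic properties of admissibility.

**Lemma B.1.** *Admissibility is preserved by gluing two structures at one element of the same color, and by adding loops from $\lambda_t$ at an element of color $t$. Consequently, $g^{\alpha,h}(t)=0$ whenever $g\notin\theta_t$.*

*Proof.* The claim about loops holds because $\lambda_t\subseteq\lambda(\theta_t)$. For gluing, it suffices to show that no type changes when $A_1,A_2\in\mathcal K$ are glued at an element $a$ that has the same type in both. The loops do not change.

Consider a homomorphism from some $B\in\mathcal B$ to the glued structure that sends the root into $A_1$. The facts of its image that come from $A_2$, if any, form a connected structure rooted at $a$ with at most $N$ elements. This structure lies in $\operatorname{tp}(A_2,a)=\operatorname{tp}(A_1,a)$, so it maps to $A_1$ with $a$ fixed. Composing gives a homomorphism $B\to A_1$ with the same image of the root. The case of $A_2$ is symmetric.

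Finally, a non-zero term of $g^{\alpha,h}(t)$ has admissible blocks and permitted loops. It is thus an admissible coloring of $g$, and so $g\in\theta_t$. ∎

### Proof of Lemma 5.3

Until the last step, homomorphisms preserve colors, and $\operatorname{inj}$ counts the injective ones. To *blow up* a structure means to replace each element by a set of copies, and to take as facts all tuples that project to facts. Let $G[k]$ be the blow-up of $G$ with $k$ copies of each element.

**Step 1: gluing gadgets.** A *gadget* is a pair $(G,k)$, where $G$ is admissible and each element of color $t$ has only loops from $\lambda_t$. Given a finite list of gadgets, let $m_0$ be a common multiple of the numbers $k$.

Take $m_0$ points of each color, and $m_0/k$ copies of $G[k]$ for each entry of the list. For each $u\in G$, match the $m_0$ elements above $u$ in these copies bijectively with the points of the color of $u$. This defines a bipartite multigraph between points and copies. Pass to a finite cover of it with girth greater than $4N$ and fibers of equal size. Such a cover exists because free groups are residually finite.

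Let $D$ be the structure on the points of the cover in which each lifted copy places $G[k]$ on its neighbors, and each point of color $t$ has the loops $\lambda_t$. All color classes have the same size $m$.

Near any point, $D$ is a tree-like gluing of copies whose isomorphism type depends only on the color of the point. This gluing is admissible by Lemma B.1. For a colored block $F$ with at most $N$ elements, we obtain the following.

- The number of homomorphisms $F\to D$ that send a given element to a given point of its color is always $\kappa(F):=\hom(F,D)/m$. It is zero if $F\notin\mathcal F$.
- An injective image of $F$ lies in a single copy, since $F$ has no cut vertex. So
$$\iota(F):=\operatorname{inj}(F,D)/m=\sum_{(G,k)}\operatorname{inj}(F,G[k])/k.$$
Each summand is an integer, because $\mathbb Z/k\mathbb Z$ acts freely on $G[k]$.

By the first item, the rooted count of a connected colored structure whose blocks have at most $N$ elements is the product of $\kappa$ over its blocks, provided its loops are permitted by its colors. Otherwise it is zero. Möbius inversion over the partitions of $F$ into monochromatic parts now gives
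$$\iota(F)=\kappa(F)+P_F(\kappa).\tag{6}$$
Here $P_F$ is an integer polynomial in the values $\kappa(F')$ with $|F'|<|F|$, and it does not depend on the list. If $\kappa(F')$ is given degree $|F'|-1$, then $P_F$ has degree at most $|F|-2$.

We aim for $\kappa=\kappa_n$, where $\kappa_n(F)=h(F)n^{|F|-1}$. Since (6) is triangular, it suffices to achieve $\iota(F)=\iota_n(F):=\kappa_n(F)+P_F(\kappa_n)$ for all $F\in\mathcal F$. Put $r=N!$, and let $n$ be a large multiple of $r^N$ times a common denominator of $h$. Then $\iota_n(F)\equiv P_F(0)\pmod{r^N}$.

**Step 2: an initial list.** For each color $t$, include the gadget $(G_t,r^N)$, where $G_t$ is a single element of color $t$ with loops $\lambda_t$. For these gadgets alone, $D$ is a disjoint union of blow-ups, and every $\kappa(F)$ is divisible by $r^N$. By (6), they contribute $P_F(0)$ modulo $r^N$ to $\iota(F)$.

Call the numbers $n,\lceil n/2\rceil,\lceil n/4\rceil,\dots,1$ the *scales*. For each $F\in\mathcal F$, each set $S$ of facts of $F$, and each scale $k$, include $c$ copies of the gadget $(F-S,k)$. Here $F-S$ is $F$ without the facts in $S$, and $c$ is a positive multiple of $r^N$, fixed below. As $n\to\infty$,
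$$\frac{\iota(F')}{n^{|F'|-1}}\longrightarrow h^*(F'):=\frac{c}{1-2^{1-|F'|}}\sum_{F,S}\hom(F',F-S).$$
We have $h^*\ge1$. The vector $h^*$ has the required invariance, because admissibility depends only on types.

Suppose $\|h-h^*\|<1$ and $n$ is large. Then each *error* $\iota_n(F)-\iota(F)$ is divisible by $r^N$ and has absolute value at most $n^{|F|-1}$.

**Step 3: removing the errors.** For $F\in\mathcal F$, a scale $k$, and an integer $x_{F,k}$, change the multiplicity of $(F-S,k)$ by $(-1)^{|S|}x_{F,k}$, for every $S$. By inclusion–exclusion, this adds to $\iota(F')$ the number $x_{F,k}/k$ times the number of injective homomorphisms $F'\to F[k]$ whose projection hits every fact of $F$. The amount added is

- zero if $|F'|\le|F|$ and $F'\neq F$;
- $x_{F,k}\,|\mathrm{Aut}(F)|\,k^{|F|-1}$ if $F'=F$;
- in all cases, an integer multiple of $x_{F,k}$ of size $O(|x_{F,k}|\,k^{|F'|-1})$.

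We proceed in stages $j=2,\dots,N$. Before stage $j$, the errors vanish for $|F|<j$, are divisible by $r^{N-j+2}$, and are at most $C_jn^{|F|-1}$ in absolute value, where $C_2=1$.

Let $|F|=j$. Since $|\mathrm{Aut}(F)|$ divides $r$, the error at $F$ is an integer multiple of $|\mathrm{Aut}(F)|\,r^{N-j+1}$. Consecutive scales differ by a factor of at most $2$, and the last scale is $1$. So the greedy algorithm writes the quotient as $\sum_ky_kk^{j-1}$, with integers $|y_k|\le\max(C_j,2^N)$. Taking $x_{F,k}=r^{N-j+1}y_k$ removes the error at $F$.

After this has been done for all $F$ of size $j$, the conditions for stage $j+1$ hold, because $\sum_kk^{|F'|-1}=O(n^{|F'|-1})$. The constants $C_j$, and hence the bounds on $|x_{F,k}|$, depend only on $N$ and $\mathcal F$, and not on $c$, $h$, or $n$. We fix $c$ larger than these bounds, so that all multiplicities stay non-negative.

**Step 4: the class sizes.** Let $a$ be a common denominator of $\alpha$. Blow up each point of color $t$ to $a\alpha_t$ points. Sorting the uncolored homomorphisms from $g$ by the colorings they induce gives the count $(an)^{|g|-1}g^{\alpha,h}(t)$ at each point of color $t$. So we can take $K=an$. ∎

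### Proof of Lemma 5.4

For fixed $\theta,\lambda,s$, property 1 says that a matrix whose entries are polynomials in $h$ has full rank. We show that this holds for at least one $h$. It then holds for all $\theta,\lambda,s$ simultaneously at some rational point of the open ball of radius $1$ around $h^*$.

Split the indices into $|\mathcal G|$ groups of size $2N$. Set $h$ to zero on all blocks whose colors use indices from different groups. Pick an index $i$ in each group, and let $t=(\theta,i,\lambda,s)$. The polynomials $g^{\alpha^0,h}(t)$ for different groups have disjoint sets of variables. It therefore suffices to show that, for a single group, the polynomials with $g\in\theta$ and $\lambda(g)=\varnothing$ are linearly independent. Their value vectors then span the whole space, and each group can supply one vector of a basis.

Suppose there is a linear dependency, and choose $g$ occurring in it with the fewest loops in total. Take a homomorphism $f:g\to(A,a)$ with $A\in\mathcal K$ and $\operatorname{tp}(A,a)=\theta$. Color the root with $t$. Color each other element $w$ with $(\operatorname{tp}(A,f(w)),i_w,\lambda(g,w),0)$, using distinct indices $i_w\ne i$ from the group. The blocks are admissible, and the product of their variables is a monomial of $g^{\alpha^0,h}(t)$.

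Suppose the same monomial arises from a coloring of some $g'$ in the dependency. Then $g'$ has the same colored blocks as $g$, so $|g'|=1+\sum_F(|F|-1)=|g|$. The coloring of $g'$ uses all $|g|$ colors and is thus injective. Hence $g'$ is $g$, possibly with some loops removed. By minimality, $g'=g$. So the monomial cannot cancel, which is a contradiction.

It remains to arrange property 2. Since probes have mass zero, only the root can be a probe in a non-zero term. For each block with exactly one element colored by a probe $(\theta,i,\lambda,s)$, overwrite its value by that of the block in which this element has the color $(\theta,i,\varnothing,+1)$. By the invariance of $h^*$, we stay in the ball. The rows of the main colors and of the colors $(\theta,i,\varnothing,+1)$ do not change. The row of each probe $(\theta,i,\lambda,s)$ becomes that of $(\theta,i,\varnothing,+1)$. So both properties hold. ∎

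### Proof of Lemma 5.5

All asymptotic statements refer to $(\alpha,v')\to(\alpha^0,v)$. Linear independence is an open condition. So there are bounded rational functions, supported on the main colors of type $\theta$, that satisfy (3) with $v'$ in place of $v$. In this proof, $g_\theta^*$ denotes these functions.

**Step 1: a linear system.** Fix an uncolored block $F$ with at most $N$ elements. For $u\in F$ and a tuple $\mathbf g=(g_w)_{w\neq u}$ of members of $\mathcal G$, let $B(u,\mathbf g)$ be the branch with root $u$ obtained by attaching $g_w$ at each $w\neq u$.

We seek a function $H$ on the admissible colorings $\chi$ of $F$ such that
$$\sum_{\chi:\ \chi(u)=t}H(\chi)\prod_{w\neq u}g_w^{v'}(\chi(w))=\alpha_t\,v'_{t,B(u,\mathbf g)}\tag{7}$$
for all $t$ and all $(u,\mathbf g)$ with $B(u,\mathbf g)\in\mathcal B$. We then put $h(F,\chi)=H(\chi)/\prod_w\alpha_{\chi(w)}$.

The system is invariant under the automorphisms of $F$, so averaging makes $h$ a function on $\mathcal F$. If (7) holds for every $F$, then induction on the size of the branch shows that $(\alpha,h)$ has table $v'$. It is therefore enough to find a rational solution with $h=h^0+o(1)$.

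Start with $H(\chi)=h^0(F,\chi)\prod_w\alpha_{\chi(w)}$. Let the *residual* $e_{u,\mathbf g}(t)$ be the right side of (7) minus the left side. By continuity, $e_{u,\mathbf g}(t)=\alpha_t\cdot o(1)$. For any $H$, the residual vanishes unless $B(u,\mathbf g)\in\theta_t$. Indeed, in a non-zero term on the left, $g_w\in\theta_{\chi(w)}$ for all $w\neq u$. So a homomorphism witnessing that $\chi$ is admissible extends to $B(u,\mathbf g)$.

**Step 2: removing the moments of the residuals.** Fix a full tuple $\mathbf g=(g_w)_{w\in F}$ of members of $\mathcal G$, and let $C$ be $F$ with all $g_w$ attached. In $B(u,\mathbf g)$ and $e_{u,\mathbf g}$, the entry $g_u$ is ignored. Let $U$ be the set of $u\in F$ with $B(u,\mathbf g)\in\mathcal B$. For $u\in U$, define the *moment*
$$m_{\mathbf g}(u,\theta)=\sum_{t\in T_\theta}e_{u,\mathbf g}(t)\,g_u^{v'}(t).$$
The sum $\sum_\theta m_{\mathbf g}(u,\theta)$ does not depend on $u\in U$. To see this, suppose $|U|\ge2$. Then $|C|\le2N$, and $(C,u)\in\mathcal G$ for all $u\in U$. The sum equals
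$$M_{\alpha,v'}(C,u)-\sum_\chi H(\chi)\prod_{w\in F}g_w^{v'}(\chi(w)),$$
and $(\alpha,v')$ is balanced.

Regard $m_{\mathbf g}$ as a vector in the rational space with basis $U\times\Theta$. Let $f:C\to A$ be a homomorphism with $A\in\mathcal K$, and put $\theta_w=\operatorname{tp}(A,f(w))$. The function
$$\chi\mapsto\prod_{w\in F}(g_w)^*_{\theta_w}(\chi(w))$$
is supported on admissible colorings by main colors. By (3), adding it to $H$ subtracts the vector $\sum_{u\in U}(u,\theta_u)$ from $m_{\mathbf g}$, and it changes the moments of no other tuple. Let $W$ be the span of all these vectors. We claim that $m_{\mathbf g}\in W$.

Suppose $m_{\mathbf g}(u,\theta)\ne0$. Then $B(u,\mathbf g)$ and $g_u$ lie in $\theta$. So $(C,u)\to(A,a)$ for some $A\in\mathcal K$ with $\operatorname{tp}(A,a)=\theta$. In particular, $C\in\mathcal K$. Put $\theta_w^0=\operatorname{tp}(C,w)$, so that $\sum_{w\in U}(w,\theta_w^0)\in W$.

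We extend $A$ in $N$ rounds. In the first round, glue a copy of $C$ to $a$ by its element $u$. In each later round, consider every element of a copy from the previous round that plays the role of some $w\in U$ and is not the point by which that copy was attached. Glue a new copy of $C$ to it by $w$.

The union of the copies folds onto $C$. Hence the resulting structure $A'$ retracts onto $A$, so $A'\in\mathcal K$ and $\operatorname{tp}(A',a)=\theta$. For an element $x$ playing the role of $w\in U$, put
$$\partial(x)=(w,\operatorname{tp}(A',x))-(w,\theta^0_w).$$
For each copy, the sum of $\partial(x)$ over its elements with roles in $U$ lies in $W$.

An element $x$ created in round $N$ has distance at least $N$ from $A$. Its type is therefore computed within the union of the copies, and $\partial(x)=0$. By backward induction over the rounds, $\partial(x)\in W$ for every point of attachment. In particular, $(u,\theta)-(u,\theta_u^0)\in W$.

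Modulo $W$, we thus have
$$m_{\mathbf g}\equiv\sum_{u\in U}\Big(\sum_\theta m_{\mathbf g}(u,\theta)\Big)(u,\theta^0_u).$$
The inner sums are all equal, so the right side lies in $W$. This proves the claim.

The spanning set of $W$ is finite and does not depend on $(\alpha,v')$. So we can make all moments vanish, for all tuples $\mathbf g$, by changing $H$ by $o(1)$ on colorings that use only main colors. The residuals change only at main colors, where $\alpha_t=1+o(1)$. Hence they are still $\alpha_t\cdot o(1)$.

**Step 3: removing the residuals.** Let $e$ be the restriction of a residual $e_{u,\mathbf g}$ to some $T_\theta$, extended by zero. After Step 2, it is orthogonal to $g^{v'}$ for every $g\in\mathcal G$.

If $e\neq0$, there is a homomorphism $f:B(u,\mathbf g)\to(A,a)$ with $A\in\mathcal K$ and $\operatorname{tp}(A,a)=\theta$. Put $\theta_w=\operatorname{tp}(A,f(w))$, and add to $H$ the function
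$$\chi\mapsto e(\chi(u))\prod_{w\neq u}(g_w)^*_{\theta_w}(\chi(w)),$$
which is supported on admissible colorings. By (3), this removes $e$ and affects no other residual with root $u$. By orthogonality, it affects no residual with a different root.

The change in $H(\chi)$ is $\alpha_{\chi(u)}\cdot o(1)$, and it is zero unless all $\chi(w)$ with $w\neq u$ are main colors. So $h$ changes by $o(1)$. Doing this for all $u$, $\mathbf g$, and $\theta$ gives the required rational solution of (7). ∎
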